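\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\tk}{\mathsf t_k}
\newcommand{\chat}{\widehat c}
\newcommand{\cEH}[1]{c^{\mathrm{EH}}_{#1}}
\newcommand{\cGH}[1]{c^{\mathrm{GH}}_{#1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{Question}[MainThm]{Question}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}

\title[The polydisk and the higher capacity ratios]{On the polydisk as a maximizer of\\ higher capacity ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
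We prove a local Viterbo-type inequality in the Hausdorff topology: in every dimension and for all large $k$, the polydisk is a local maximizer of the $k$-th Ekeland-Hofer capacity among all convex bodies of given volume. The neighborhood does not depend on $k$, and equality holds in it only for products of planar bodies. For large $k$ the polydisk is also a global maximizer among torus-invariant convex bodies, and among unit balls of complex norms on $\C^2$. On convex toric domains, we determine the maximum of every capacity ratio in every dimension.

\tableofcontents
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Viterbo conjecture}
Let $K\subset\C^n$, $n\geq2$, be a convex body, that is, a compact convex set with non-empty interior. We write $|K|$ for its Lebesgue measure, and $\vol(K)=n!\,|K|$. The \emph{capacity ratio} associated with a symplectic capacity $c$ is
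\[
\chat(K)=\frac{c(K)}{\vol(K)^{1/n}}.
\]
Viterbo \cite{Vit} conjectured that round balls maximize this ratio. Haim-Kislev and Ostrover \cite{HKO} disproved the conjecture with a product of two pentagons, and the true maximizers are unknown. The conjecture does hold near the ball: in the $C^3$ topology by Abbondandolo, Bramham, Hryniewicz, and Salom\~ao \cite{ABHS} and Abbondandolo and Benedetti \cite{AB}, and in the $C^2$ topology by Abbondandolo, Benedetti, and Edtmair \cite{ABE}. These theorems compare a smooth body with bodies whose curvature is close to its own. The natural topology of the extremal problem is instead the Hausdorff one, in which the characteristic flows of nearby bodies may be entirely different. We refer to Haim-Kislev \cite{HK} for local maximizers in this setting.

Baracco, Bernardi, Lange, and Mazzucchelli \cite{BBLM} raised the same extremal problem for the higher capacities. As in their paper, a \emph{symplectic $k$-capacity} is a function $c_k$ on subsets of $\C^n$ with the following properties.
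\begin{itemize}
\item \textbf{(Monotonicity)} If a symplectomorphism of $\C^n$ maps $U$ into $V$, then $c_k(U)\leq c_k(V)$.
\item \textbf{(Conformality)} $c_k(rU)=r^2c_k(U)$ for $r>0$.
\item \textbf{(Normalization)} On $\{\sum_j\pi|z_j|^2/a_j\leq1\}$, where $a_j\in(0,\infty]$, the value of $c_k$ is the $k$-th smallest positive multiple of the $a_j$, counted with repetitions.
\end{itemize}
The main examples are the Ekeland-Hofer capacities $\cEH k$ \cite{EH} and, on star-shaped domains, the Gutt-Hutchings capacities $\cGH k$ \cite{GH}. Both take the value $k$ on the polydisk
\[
P=\big\{z\in\C^n\ \big|\ \pi|z_j|^2\leq1\mbox{ for all }j\big\}.
\]
It is proved in \cite{BBLM} that, in dimension 4, the $C^3$-local maximizers of $\chat^{\,\mathrm{EH}}_k$ are symplectomorphic to rational ellipsoids. It is also observed there that $P$ beats every ellipsoid once $k$ is large. This led the authors to ask whether $P$ is the maximizer among convex toric domains, and whether any convex body can beat $P$ for arbitrarily large $k$ \cite[Section~1.3]{BBLM}. For $\cEH k$ and $\cGH k$, the inequality $\chat_k(K)\leq\chat_k(P)$ reads
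\begin{equation}\label{e:main}
c_k(K)\leq k\,|K|^{1/n}.
\end{equation}

\subsection{Main result}
We call \emph{balanced product} the image, under a linear symplectic map, of a product of $n$ planar convex bodies of the same area. Balanced products lie between symplectic images of polydisks of almost the same size, so they give equality in \eqref{e:main} for $\cEH k$ and $\cGH k$. We denote the Hausdorff distance by $d_H$.

\begin{MainThm}\label{t:local}
For each $n\geq2$ there are constants $\epsilon_0,c_*>0$ and $k_0$ with the following property. For every convex body $K$ such that $(1-\epsilon_0)P\subset K\subset(1+\epsilon_0)P$, there is a balanced product $K'$ such that
\[
c_k(K)\leq k\,\big(|K|^{1/n}-c_*\,d_H(K,K')^2\big)
\]
for all $k\geq k_0$ and all symplectic $k$-capacities $c_k$. In particular, for $k\geq k_0$ the polydisk is a local maximizer of $\chat^{\,\mathrm{EH}}_k$ and $\chat^{\,\mathrm{GH}}_k$ on the space of all convex bodies with the Hausdorff topology, and the other maximizers in this neighborhood are precisely the balanced products.
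\end{MainThm}

No smoothness or symmetry is assumed, and one neighborhood works for all $k\geq k_0$. Thus the second question above has a negative answer near $P$, even if the competitor is allowed to depend on $k$. To our knowledge, no explicit convex body of dimension at least 4 was previously known to be a Hausdorff-local maximizer of any of these ratios among all convex bodies.

Faisal and Li \cite{FL} proved that the minimal positive area $A_{\min}(L)$ of a disk with boundary on a Lagrangian torus $L\subset K$ is at most $\cGH k(K)/k$. Theorem~\ref{t:local} therefore has a purely geometric consequence: every Lagrangian torus $L$ that is Hausdorff-close to the torus $\{\pi|z_j|^2=1\mbox{ for all }j\}$ satisfies the sharp inequality $|\mathrm{conv}(L)|\geq A_{\min}(L)^n$.

\subsection{Global maximizers}
A \emph{convex toric domain} is a set
\[X_\Omega=\{z\ |\ (\pi|z_1|^2,\dots,\pi|z_n|^2)\in\Omega\},\]
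where $\Omega$ is the intersection with $[0,\infty)^n$ of a convex body of $\R^n$ that is symmetric in each coordinate. For these domains we solve the extremal problem in all cases. The 4-dimensional case is due to \cite{BBLM}.

\begin{MainThm}\label{t:toric}
Every convex toric domain $X\subset\C^n$ satisfies
\begin{equation}\label{e:product}
\cGH1(X)\,\cGH2(X)\cdots\cGH n(X)\leq\vol(X).
\end{equation}
Moreover, the maximum of $\chat^{\,\mathrm{GH}}_k$ over the convex toric domains of $\C^n$ is as follows.
\begin{itemize}
\item[$(i)$] For $k\leq n$ it is $(k^k/k!)^{1/n}$, and it is attained for
\[\Omega=\Big\{x\in[0,\infty)^n\ \Big|\ \max_{j\leq k}x_j+\tfrac1k\textstyle\sum_{j>k}x_j\leq1\Big\}.\]
\item[$(ii)$] For $k\geq n$ it is $k/(n!)^{1/n}$, and it is attained by $P$. For $k>n$, the only maximizers are the multiples of $P$.
\end{itemize}
The same upper bounds hold for every symplectic $k$-capacity. For $k<n$, the polydisk is not even a local maximizer of $\chat^{\,\mathrm{GH}}_k$.
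\end{MainThm}

In particular, $k_0\geq n$ is necessary in Theorem~\ref{t:local}. The first question of \cite{BBLM} asks precisely whether $P$ is the toric maximizer for all $k\geq\kappa(n)$, where $\kappa(n)$ is the index from which on $P$ is at least as good as all ellipsoids. For $k=n-1$, the best ellipsoid has ratio $2^{(n-2)/n}$ by \cite{BBLM}, and $(n-1)^n/n!\geq2^{n-2}$ if and only if $n\geq5$. Hence the answer is yes for $n\leq4$ and no for $n\geq5$.

Theorem~\ref{t:local} also yields global results for two larger classes of bodies.

\begin{MainThm}\label{t:global}
For each $n\geq2$ there are $\epsilon_1>0$ and $k_1$ with the following property. Let $X\subset\C^n$ be a convex body that is invariant under the standard action of $\T^n$, or let $n=2$ and let $X$ be the unit ball of a complex norm. Then $\cEH k$ and $\cGH k$ satisfy \eqref{e:main} for all $k\geq k_1$ and all convex bodies $K$ with $X\subset K\subset(1+\epsilon_1)X$. Equality holds only for balanced products.
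\end{MainThm}

For large $m$, this covers every convex body that is invariant under multiplication of each coordinate by the $m$-th roots of unity, and every convex body of $\C^2$ that is invariant under the scalar $e^{2\pi i/m}$. For the first capacity of invariant domains, see \cite{GHR,MRV}.

We do not settle the unrestricted global problem, and we do not compute $k_0$ and $k_1$. The following question remains open.

\begin{Question}
Does \eqref{e:main} hold for all convex bodies of $\C^n$, once $k$ is large in terms of $n$?
\end{Question}

\subsection{Outline of the proof of Theorem~\ref{t:local}}
We embed $K$ symplectically into an ellipsoid whose $k$-th capacity satisfies the required bound. After a linear normalization, we compare $K$ with the product $Q$ of its $n$ central planar sections. Let $\eta$ be the distance between $K$ and $Q$. Up to errors of order $\eta^2$, the position of the $n$ faces of $K$ is recorded by a 1-form on the torus $\T^n$.

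At the corner of a polydisk, every direction in the positive cone of $\T^n$ is characteristic. We can therefore choose a flow in this cone, and average the 1-form along it. Averaging along a periodic Reeb flow underlies the local systolic inequalities since the work of \'Alvarez Paiva and Balacheff \cite{APB}. The new point here is that the flow is chosen in terms of $K$, and is allowed to slow down almost to rest on sets of size $\eta$.

Three choices of flow are needed. The first exploits the concavity of the faces, the second the failure of the 1-form to be closed, and the third a piece missing from the corner. An interpolation inequality shows that, if $K$ is $\epsilon$-close to $P$, one of the three gains at least a multiple of $\eta^2/\sqrt\epsilon$. This dominates all the errors.

\subsection{Organization of the paper}
Section~\ref{s:bodies} contains the convex geometry, and Section~\ref{s:embeddings} the embeddings and the proof of Theorem~\ref{t:local}. Theorems~\ref{t:toric} and \ref{t:global} are proved in Sections~\ref{s:toric} and \ref{s:global} respectively.

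\section{Convex bodies close to the polydisk}\label{s:bodies}

In this section and the next, $c$ and $C$ denote positive constants that depend only on $n$, unless stated otherwise, and may change from line to line. The same holds for the constants in $O(\cdot)$. The number $\epsilon>0$ is small in terms of $n$, and $K$ is a strictly convex body with smooth boundary such that
\begin{equation}\label{e:pinch}
(1-\epsilon)P\subset K\subset(1+\epsilon)P.
\end{equation}
We set $\T=\R/\Z$ and $\ee(\theta)=\pi^{-1/2}e^{2\pi i\theta}$. We use the coordinates $z_j=r_j\ee(\theta_j)$ and $x_j=r_j^2$, in which $\omega=\sum dx_j\wedge d\theta_j$. The Euclidean inner product is $\langle\cdot,\cdot\rangle$.

\subsection{Normalization}
For each $j$ we write $z=(z_j,w)$, where $w=z_{\neq j}\in\C^{n-1}$. When $(0,w)$ is in the interior of $K$, we set
\[
\rho_j(\theta,w)=\max\{r\ |\ (r\ee(\theta),w)\in K\},\qquad\rho_j(\theta)=\rho_j(\theta,0).
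\]
This function is smooth, and concave in $w$. Let $\zeta^{(i)}$ be the point $w$ whose $i$-th coordinate is $\zeta\in\C$ and whose other coordinates vanish.

\begin{Lemma}\label{l:normal}
There is a linear symplectic map, $O(\epsilon)$-close to the identity, such that the image of $K$ satisfies
\begin{equation}\label{e:normal}
\int_\T\big(\rho_j(\theta,\zeta^{(i)})-\rho_j(\theta,-\zeta^{(i)})\big)\ee(\theta)\,d\theta=0
\end{equation}
for all $i<j$ and $\zeta\in\{\frac12\ee(0),\frac12\ee(\frac14)\}$.
\end{Lemma}

\begin{proof}
Consider the matrices $A\in\mathfrak{sp}(2n)$ whose diagonal $2\times2$ blocks vanish. They are freely parametrized by the blocks $A_{ji}$ with $i<j$. For small $A$, the section of $e^AK$ over $\zeta^{(i)}$ is $O(|A|^2+\epsilon)$-close to the disk of area 1 centered at $A_{ji}\zeta$. Hence the integral in \eqref{e:normal} for $e^AK$ is $A_{ji}\zeta+O(|A|^2+\epsilon)$, and it depends continuously on $A$. Brouwer's theorem gives a solution with $|A|\leq C\epsilon$.
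\end{proof}

Replacing $\epsilon$ with $C\epsilon$, we assume \eqref{e:normal} from now on.

\subsection{Sections and volume}
Let $D_j=\{z_j\ |\ (z_j,0)\in K\}$, let $a_j=\int\rho_j^2\,d\theta$ be its area, and let $Q=D_1\times\dots\times D_n$. We define $\eta$ as the least number such that
\[
(1-\eta)Q\subset K\subset(1+\eta)Q.
\]
Then $0<\eta\leq C\epsilon$. Set $W_j=(1-\eta)\prod_{i\neq j}D_i$. For $w\in W_j$, the section of $K$ over $w$ lies between $(1-\eta)D_j$ and $(1+\eta)D_j$, and $(0,w)$ is an interior point of $K$ by strict convexity. The tangent lines of this section avoid a centered disk of area $1-C\epsilon$. Therefore
\begin{equation}\label{e:lip}
|\partial_\theta\rho_j(\theta,w)|\leq C\sqrt\epsilon,\qquad\forall w\in W_j.
\end{equation}
With $d=2n-2$, we define three functions on $\T\times W_j$:
\begin{align*}
u_j(\theta,w)&=2\rho_j(\theta)\big(\rho_j(\theta,w)-\rho_j(\theta)\big),\\
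\tilde u_j(\theta,w)&=(d+1)\int_0^1u_j(\theta,tw)\,t^{d-1}dt,\\
l_j(\theta,w)&=\langle\nabla_wu_j(\theta,0),w\rangle=\sum_{i\neq j}\langle b_{ji}(\theta),w_i\rangle.
\end{align*}
They are concave in $w$, vanish at $w=0$, and are $O(\eta)$. The gradient of $u_j$ may be large near $\partial W_j$, and this is the reason for introducing $\tilde u_j$.

\begin{Lemma}\label{l:tilde}
We have $u_j\leq\tilde u_j\leq l_j$, $|b_{ji}|\leq C\eta$, and $|\nabla_w\tilde u_j|\leq C\eta$.
\end{Lemma}

\begin{proof}
We drop $j$ and $\theta$ from the notation. The first claim follows from $tu(w)\leq u(tw)\leq tl(w)$. The set $W$ contains a ball of radius $c$ around the origin. Evaluating on this ball the inequality $u(w')\leq u(y)+\langle\nabla u(y),w'-y\rangle$, we get
\[
c\,|\nabla u(y)|\leq C\eta-\langle\nabla u(y),y\rangle.
\]
For $y=0$ this is the second claim. For $y=tw$ it gives, after an integration by parts,
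\[
|\nabla\tilde u(w)|\leq C\int_0^1|\nabla u(tw)|\,t^ddt\leq C\eta-C\int_0^1t^{d+1}\tfrac d{dt}u(tw)\,dt\leq C\eta.\qedhere
\]
\end{proof}

We set
\[
g_j=-\min_{w\in W_j}\int_\T\tilde u_j(\theta,w)\,d\theta,\qquad m=\min_j(a_j-g_j),\qquad\Delta=\max_ja_j-m.
\]
Thus $0\leq g_j\leq C\eta$ and $g_j\leq a_j-m\leq\Delta$.

\begin{Lemma}\label{l:volume}
$|K|^{1/n}\geq m+c\Delta-C\eta^2$.
\end{Lemma}

\begin{proof}
The body $K$ contains $(1-\eta)Q$ and the $n$ sets
\[\{(z_j,w)\in K\ |\ w\in W_j,\ z_j\notin(1-\eta)D_j\},\]
and these $n+1$ sets are disjoint. The section over $w$ has area at least $a_j+\int u_j(\theta,w)\,d\theta$. Since $(1-\eta)^{2n}+n(1-\eta)^{2n-2}(1-(1-\eta)^2)=1-O(\eta^2)$, we obtain
\[
|K|\geq|Q|+\sum_j\int_{W_j}\int_\T u_j\,d\theta\,dw-C\eta^2.
\]
In polar coordinates, the mean of $u_j(\theta,\cdot)$ over $W_j$ is $\frac d{d+1}$ times the mean of $\tilde u_j(\theta,\cdot)$ over $\partial W_j$, taken with the cone measure. Moreover $|W_j|\leq|Q|/a_j$. Hence
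\[
|K|\geq|Q|\Big(1-\tfrac d{d+1}\sum_j\frac{g_j}{a_j}\Big)-C\eta^2\geq\prod_j\big(a_j-\tfrac d{d+1}g_j\big)-C\eta^2.
\]
The $j$-th factor is at least $m+(a_j-m)/(d+1)$, and the lemma follows.
\end{proof}

Let $\bar b_{ji}$ be the mean of $b_{ji}$ over $\T$, and let $P'$ be the polydisk of $\C^{n-1}$ with factors of area 1.

\begin{Lemma}\label{l:defect}
We have $|\bar b_{ji}|\leq C\Delta$, and $\int_\T(l_j-u_j)(\theta,w)\,d\theta\leq C\Delta$ for all $w\in\frac34P'$.
\end{Lemma}

\begin{proof}
The linear function $\int l_j\,d\theta$ is at least $-g_j$ on $W_j$, which gives the first claim. It follows that $\int(l_j-\tilde u_j)\,d\theta\leq C\Delta$ on $W_j$. The function $l_j-u_j$ is non-negative, and non-decreasing along rays in $w$. Hence $(l_j-\tilde u_j)(\theta,w)\geq c\,(l_j-u_j)(\theta,\frac45w)$. We conclude by noting that $\frac34P'\subset\frac45W_j$.
\end{proof}

\subsection{Two 1-forms on the torus}
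Set $y_i(\theta_i)=(1-\eta)\rho_i(\theta_i)\ee(\theta_i)$ and $y=(y_1,\dots,y_n)$. On $\T^n$ we consider the forms
\[
\alpha=\sum_jl_j(\theta_j,y_{\neq j})\,d\theta_j,\qquad\tilde\alpha=\sum_j\tilde u_j(\theta_j,y_{\neq j})\,d\theta_j.
\]
Their coefficients satisfy $\tilde\alpha_j\leq\alpha_j$. The letter $\beta$ will stand for either form. By Lemma~\ref{l:tilde},
\begin{equation}\label{e:beta}
|\beta|\leq C\eta,\qquad|d\beta|\leq C\eta.
\end{equation}
For $z\in\C^n$ with non-zero coordinates, we set
\[
\xi_j=x_j-\rho_j(\theta_j)^2,\qquad p_j=\xi_j-\beta_j(\theta),\qquad p_j^\pm=\max\{\pm p_j,0\}.
\]

\begin{Lemma}\label{l:enclosure}
On $K$ we have $\xi_j\leq C\eta$ and $\sum p_j^+\leq C\eta\sum p_j^-+C\eta^2$.
\end{Lemma}

\begin{proof}
The first claim follows from $K\subset(1+\eta)Q$. Let $z\in K$, $t=\frac{1-\eta}{1+\eta}$, and $w=tz_{\neq j}\in W_j$. The point $tz+(1-t)(\rho_j(\theta_j)\ee(\theta_j),0)$ lies in $K$, and therefore
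\begin{equation}\label{e:r}
r_j\leq\rho_j(\theta_j)+\frac{u_j(\theta_j,w)}{2t\rho_j(\theta_j)}.
\end{equation}
Squaring gives $\xi_j\leq u_j(\theta_j,w)+C\eta^2$. Moreover $|w-y_{\neq j}|\leq C(\eta+\sum|\xi_i|)$. Lemma~\ref{l:tilde} now gives $p_j\leq C\eta(\eta+\sum|p_i|)$. We sum the positive parts, and absorb the terms $C\eta\,p_i^+$ in the left-hand side.
\end{proof}

Let $B_{ji}:\T\to\C$ be the primitive of $b_{ji}-\bar b_{ji}$ with zero mean, and set
\[
\Phi=\max_{i\neq j}\|B_{ji}\|_\infty.
\]
We integrate each term $\langle B_{ji}'(\theta_j),y_i(\theta_i)\rangle\,d\theta_j$ by parts and use Lemma~\ref{l:defect}. For every path $\Gamma$ in $\T^n$ we obtain
\begin{equation}\label{e:weak}
\Big|\int_\Gamma\alpha\,\Big|\leq C(\Phi+\Delta)\big(1+\mathrm{length}(\Gamma)\big).
\end{equation}

A path in $\T^n$ is \emph{increasing} if all its coordinates are non-decreasing. A \emph{staircase} is an increasing loop made of at most $n+2$ moves, in each of which only one coordinate changes, and along which every coordinate makes one full turn.

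\begin{Lemma}\label{l:stair}
There is a staircase $\Gamma$ such that $\int_\Gamma\alpha\leq-c\Phi+C\Delta$.
\end{Lemma}

\begin{proof}
Write $[h]_I$ for the increment of a function $h$ along an arc $I\subset\T$. For $i<j$ and arcs $I,J$, set
\[
F_{ij}(I,J)=\langle[y_i]_I,[B_{ji}]_J\rangle-\langle[y_j]_J,[B_{ij}]_I\rangle,
\]
and let $F$ be the maximum of all $|F_{ij}(I,J)|$. Replacing $I$ with its complement reverses the sign, so $F_{ij}(I,J)=-F$ for some choice. Move $\theta_i$ along $I$, then $\theta_j$ along $J$, then $\theta_i$ along the complement of $I$, and then $\theta_j$ along the complement of $J$. Finally, let the other coordinates make a full turn one after another. The integral of $\alpha$ along this staircase is $-F+O(\Delta)$. It remains to show that $\Phi\leq C(F+\Delta)$.

Fix $i<j$. The increments of $y_i$ along $[0,\frac14]$ and $[\frac14,\frac12]$ are close to a fixed basis of $\R^2$. Taking these two arcs as $I$, we find a real $2\times2$ matrix $M$ such that
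\[
B_{ji}=My_j+\mathrm{const}+O(F).
\]
By \eqref{e:normal} and Lemma~\ref{l:defect}, for both values of $\zeta$ we have
\[
\int_\T\langle B_{ji},\zeta\rangle\,(\ee/\rho_j)'\,d\theta=-\int_\T\langle B'_{ji},\zeta\rangle\,\ee/\rho_j\,d\theta=O(\Delta).
\]
Here $(\ee/\rho_j)'=\ee'+O(\sqrt\epsilon)$ by \eqref{e:lip}, and $y_j=\ee+O(\epsilon)$. Since $\int\langle M\ee,\zeta\rangle\ee'\,d\theta$ has norm $|M^T\zeta|$, we get $|M|\leq C(F+\Delta+\sqrt\epsilon\,|M|)$. Hence $|M|$ and $\|B_{ji}\|_\infty$ are $O(F+\Delta)$. Then $\langle[y_j]_J,[B_{ij}]_I\rangle=O(F+\Delta)$ for all arcs $I$ and $J$, which gives the same bound for $\|B_{ij}\|_\infty$.
\end{proof}

\section{Embeddings into ellipsoids}\label{s:embeddings}

Let $\Sigma=\{\lambda\in(0,1)^n\ |\ \sum\lambda_j=1\}$ and $\one=(1,\dots,1)$. If $\lambda\in\Sigma\cap\frac1k\Z^n$, the ellipsoid $\{\lambda\cdot x\leq t\}$ has $k$-th capacity $kt$. Indeed, $kt$ is the $(k\lambda_j)$-th multiple of its $j$-th parameter. We define $\tk(K)$ as the infimum of those $t$ for which a symplectomorphism of $\C^n$ maps $K$ into such an ellipsoid. Every symplectic $k$-capacity satisfies
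\begin{equation}\label{e:tk}
c_k(K)\leq k\,\tk(K).
\end{equation}

\subsection{Averaging along a flow}
An \emph{averaging scheme} consists of numbers $R,T\geq1$, a compact set $\Lambda\subset\Sigma$ with non-empty interior in $\Sigma$, a smooth function $\gamma:\T^n\to[0,1]$, and a diffeomorphism $\Xi$ of $\T^n$. We require one of the following two conditions:
\begin{itemize}
\item $\Xi=\id$;
\item $\Xi$ is isotopic to the identity through diffeomorphisms commuting with the translations by $t\one$, and $\Lambda$ is sufficiently close to $\one/n$ in terms of $\Xi$.
\end{itemize}
In the second case $D\Xi\,\one=\one$. So in both cases we may assume that the entries of $D\Xi\,\lambda$ lie in $(0,1]$ for all $\lambda\in\Lambda$. We write $a=(a_1,\dots,a_n)$.

\begin{Prop}\label{p:embed}
For each averaging scheme there is a constant $C_*$ such that the following holds whenever $\epsilon\leq1/C_*$, $k\geq C_*$, and $C_*\eta\leq s\leq1$. Let $\sigma_1,\dots,\sigma_n$ be circle diffeomorphisms with $s\leq\sigma_j'\leq R$, and set $\Theta=(\sigma_1\times\dots\times\sigma_n)\circ\Xi$. Assume that $\sum p_j^-\geq\eta\,\gamma(\phi)$ at all points of $K$ with angles $\theta=\Theta(\phi)$. Then
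\[
\tk(K)\leq\max_{\lambda\in\Lambda,\ \phi\in\T^n}\bigg(\lambda\cdot a+\frac1T\int_{\Gamma}\beta-\frac{s\eta}{C_*T}\int_0^T\gamma(\phi+t\lambda)\,dt\bigg)+C_*\eta^2,
\]
where $\Gamma(t)=\Theta(\phi+t\lambda)$ for $t\in[0,T]$.
\end{Prop}

\begin{proof}
In this proof $c$ and $C$ may depend on the scheme, and $C_*$ is chosen last. As $k$ is large, we can fix $\lambda\in\Lambda\cap\frac1k\Z^n$. We apply three symplectomorphisms of $\C^n$, and denote by $\xi'$, $\xi''$, $\xi'''$ the value of $x-a$ after each of them.

\emph{First map.} On the annulus $|\xi_j|\leq\frac1{4R}$ in the $j$-th factor, consider the map
\[
\phi_j'=\sigma_j^{-1}(\theta_j),\qquad\xi_j'=\sigma_j'(\phi_j')\,\xi_j.
\]
It preserves area, and it sends $\partial D_j$ to the circle enclosing the same area $a_j$, respecting the two sides. By Moser's theorem it extends to an area-preserving diffeomorphism of $\C$. The disk bounded by the annulus is mapped into $\{\xi_j'\leq-\frac s{4R}\}$. We take the product of these $n$ maps. By Lemma~\ref{l:enclosure}, $\xi_j'\leq C\eta$ on $K$.

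\emph{Second map.} If $\Xi=\id$, this map is the identity. Otherwise, consider the cotangent lift
\[
\phi=\Xi^{-1}(\phi'),\qquad\xi''=D\Xi(\phi)^T\xi'.
\]
It is the time-1 map of a Hamiltonian $\xi'\cdot Z_t(\phi')$, where the vector field $Z_t$ is invariant under the translations by multiples of $\one$. We multiply this Hamiltonian by a cut-off function of $\xi'$, equal to 1 for $|\xi'|\leq\frac14$ and to 0 for $|\xi'|\geq\frac12$. The resulting flow on $\C^n$ preserves $\sum\xi'_j$. By Gronwall's lemma it changes $|\xi'|$ by at most a factor that depends only on $\Xi$. Hence
\[\lambda\cdot\xi''\leq\tfrac1n\textstyle\sum\xi_j'+C_\Xi\,|\lambda-\one/n|\,|\xi'|.\]
Since $\xi_j'\leq C\eta$ and $\lambda$ is close to $\one/n$, on $K$ we have
\begin{equation}\label{e:deep}
\lambda\cdot\xi''\leq C\eta-c\,|\xi'|.
\end{equation}
If $\Xi=\id$, then \eqref{e:deep} holds as well, because the $\lambda_j$ are bounded from below.

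\emph{Third map.} With a small constant $c'>0$ specified below, set
\[
U=(\Theta^*\beta)(\lambda)-c's\eta\gamma,\qquad f(\phi)=\int_0^T\big(1-\tfrac tT\big)U(\phi+t\lambda)\,dt.
\]
Then $U+\lambda\cdot df=\frac1T\int_0^TU(\phi+t\lambda)\,dt$. We denote the maximum of this function by $\bar U$, so that $|\bar U|\leq C\eta$. As $D\Theta$ is bounded, both $\Theta^*\beta$ and $d\Theta^*\beta$ are $O(\eta)$ by \eqref{e:beta}. Cartan's formula reads
\[
d\big((\Theta^*\beta)(\lambda)\big)=\mathcal L_\lambda\Theta^*\beta-\iota_\lambda d\Theta^*\beta.
\]
Integrating the Lie derivative by parts in $t$, we obtain $|df|\leq C\eta$. We cut off the Hamiltonian $\pm f(\phi)$ as above. Its time-1 map satisfies $|\xi'''-\xi''|\leq C\eta$ everywhere, and $\xi'''=\xi''+df(\phi)$ where $|\xi''|\leq\frac18$.

Now let $z\in K$. By \eqref{e:deep}, there is a constant $C_1$ such that $\lambda\cdot\xi'''\leq\bar U$ whenever $|\xi'|\geq C_1\eta$. Assume instead that $|\xi'|<C_1\eta$. If $C_*>4RC_1$, each $z_j$ lies in its annulus, and the three maps are given by the explicit formulas. Thus $\lambda\cdot\xi''=\xi\cdot D\Theta\lambda$, and the entries of $D\Theta\lambda$ lie in $[cs,R]$. For $C_*$ large, Lemma~\ref{l:enclosure} gives
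\[
\lambda\cdot\xi''-(\Theta^*\beta)(\lambda)=p\cdot D\Theta\lambda\leq C\eta^2+(C\eta-cs)\sum p_j^-\leq C\eta^2-\tfrac c2s\eta\gamma.
\]
With $c'=c/2$ we get $\lambda\cdot\xi'''\leq U+\lambda\cdot df+C\eta^2\leq\bar U+C\eta^2$. Hence $K$ is mapped into the ellipsoid $\{\lambda\cdot x\leq\lambda\cdot a+\bar U+C\eta^2\}$.
\end{proof}

We will obtain $\sigma_j$ from a smooth non-decreasing circle map $\sigma_j^0$ of degree one, with derivative at most $R$. On lifts, we set
\begin{equation}\label{e:sigma}
\sigma_j(\phi)=(1-s)\sigma_j^0(\phi)+s\big(\phi+\sigma_j^0(0)\big).
\end{equation}
Then $s\leq\sigma_j'\leq R$ and $|\sigma_j-\sigma_j^0|\leq s$. By \eqref{e:beta} and Stokes' theorem, replacing $\sigma$ with $\sigma^0$ changes $\int_\Gamma\beta$ by at most $C\eta s$, where $C$ depends on the scheme. Taking $\gamma=0$ and $s=C_*\eta$, and then enlarging $C_*$, we obtain
\begin{equation}\label{e:embed0}
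\tk(K)\leq\max_{\lambda,\phi}\bigg(\lambda\cdot a+\frac1T\int_{\Gamma^0}\beta\bigg)+C_*\eta^2,\qquad\Gamma^0(t)=\sigma^0\circ\Xi(\phi+t\lambda).
\end{equation}
The path $\Gamma^0$ is increasing. During a time interval of length $t$, each of its coordinates increases by at most $t+1$.

\subsection{Three estimates}

\begin{Lemma}\label{l:one}
For each small $\delta>0$ there is $C_\delta$ such that, if $\epsilon\leq1/C_\delta$ and $k\geq C_\delta$, then
\[
\tk(K)\leq m+C\delta(\Phi+\Delta)+C_\delta\eta^2.
\]
Here $C$ does not depend on $\delta$.
\end{Lemma}

\begin{proof}
Choose $j$ with $a_j-g_j=m$. The concave function $\int\tilde u_j\,d\theta$ attains its minimum $-g_j$ at an extreme point of $W_j$, which has the form $(y_i(\theta_i^*))_{i\neq j}$. We apply \eqref{e:embed0} with
\[
\beta=\tilde\alpha,\quad\Xi=\id,\quad T=1/\delta,\quad R=2/\delta,\quad\Lambda=\{\delta\leq\lambda_i\leq2\delta\mbox{ for }i\neq j\}.
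\]
We take $\sigma_j^0=\id$. For $i\neq j$, we take $\sigma_i^0$ equal to $\theta_i^*$ outside an arc of length $\delta$.

The times at which some $\phi_i+t\lambda_i$ with $i\neq j$ lies in its arc are covered by at most $3n$ intervals of length at most 1. During the rest of the time only $\theta_j$ moves, and the other angles equal $\theta_i^*$. There, $\theta_j$ completes at least $\lambda_jT-C$ full turns, each of which contributes $-g_j$ to $\int\tilde\alpha$. What remains of $\Gamma^0$ consists of boundedly many increasing paths of bounded length. They contribute at most $C(\Phi+\Delta)$, by $\tilde\alpha_i\leq\alpha_i$ and \eqref{e:weak}. Since $g_j\leq\Delta$, we get
\[
\frac1T\int_{\Gamma^0}\tilde\alpha\leq-g_j+C\delta(\Phi+\Delta).
\]
Finally, $\lambda\cdot a\leq a_j+C\delta\Delta$.
\end{proof}

In the next two lemmas, $k$ is large in terms of $n$.

\begin{Lemma}\label{l:two}
$\tk(K)\leq m+C\Delta-c\Phi+C\eta^2$.
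\end{Lemma}

\begin{proof}
We parametrize the staircase of Lemma~\ref{l:stair} as $t\mapsto\sigma^0(t\one)$, $t\in\T$, in such a way that its moves take place in arcs separated by gaps longer than $2\mu$. Here $\mu>0$ and the bound $R$ on the derivatives depend only on $n$. Consider an increasing path in $\T^n$ whose coordinates stay within $\mu$ of the first one. Its image under $\sigma^0$ runs along the staircase, once for each turn of the first coordinate.

Let $\delta>0$ be small. Choose an orientation-preserving circle diffeomorphism $h$ that maps the complement of an arc $J$ of length $\delta$ into $(-\mu,\mu)$, and set
\[
\Xi(\phi)=\big(\phi_1,\ \phi_1+h(\phi_2-\phi_1),\ \dots,\ \phi_1+h(\phi_n-\phi_1)\big).
\]
For $\tau\in(0,\delta)$ small enough, $T=1/\tau$ and $\Lambda=\{\tau\leq\lambda_i-\lambda_1\leq2\tau\mbox{ for }i\geq2\}$ complete an averaging scheme in which $\lambda_1\geq\frac1{2n}$. We apply \eqref{e:embed0} with $\beta=\alpha$.

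The times at which some difference $\phi_i-\phi_1+t(\lambda_i-\lambda_1)$ lies in $J$ are covered by at most $3n$ intervals of length at most $\delta T$. During the rest of the time, $\Gamma^0$ completes between $\frac T{4n}$ and $T$ staircases, provided $\delta$ is small. What remains of $\Gamma^0$ consists of boundedly many paths of total length at most $C(1+\delta T)$. By Lemma~\ref{l:stair} and \eqref{e:weak},
\[
\frac1T\int_{\Gamma^0}\alpha\leq-c\Phi+C\Delta+C\delta(\Phi+\Delta),
\]
with constants that do not depend on $\delta$. We fix $\delta$ small in terms of $n$, and use $\lambda\cdot a\leq m+\Delta$.
\end{proof}

\begin{Lemma}\label{l:three}
There is $c_0>0$, depending only on $n$, such that $\Phi+\Delta\leq c_0\eta^2/\sqrt\epsilon$ implies $\tk(K)\leq m-c_0\eta^2/\sqrt\epsilon$.
\end{Lemma}

\begin{proof}
We first show that $K$ misses a piece of the corner of $Q$. Fix $w\in\frac34P'$. By Lemma~\ref{l:defect}, the integral of $u_j(\cdot,w)$ over any arc is $O(\Phi+\Delta)$. By \eqref{e:lip}, this function has Lipschitz constant at most $C\sqrt\epsilon$. If $S=O(\epsilon)$ is its maximal modulus, then its modulus is at least $S/2$ on an arc of length $cS/\sqrt\epsilon$. Therefore
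\[
S^2\leq C\sqrt\epsilon\,(\Phi+\Delta)\leq Cc_0\eta^2.
\]
Since $u_j\leq l_j$, it follows that $|b_{ji}|\leq C\sqrt{c_0}\,\eta$. For small $c_0$ we thus have $|\alpha_j|\leq\eta/12$ and, by \eqref{e:r}, $K\subset(1+\frac\eta2)Q$.

By the minimality of $\eta$, the body $K$ does not contain $(1-\frac\eta2)Q$. In terms of support functions, there is $\nu\in\C^n$ such that
\begin{equation}\label{e:separate}
h_K(\nu)<(1-\tfrac\eta2)\sum_jh_{D_j}(\nu_j).
\end{equation}
Let $\theta_j^*$ be a maximum point of $G_j(\theta)=\langle\nu_j,\rho_j(\theta)\ee(\theta)\rangle$, and set $s=c_1\eta/\sqrt\epsilon$ for a small constant $c_1$. Note that $s\leq C\sqrt\epsilon$. By \eqref{e:lip} we have $G_j'=\langle\nu_j,\ee'\rangle+O(\sqrt\epsilon\,|\nu_j|)$, and $G_j'(\theta_j^*)=0$. Hence $|G_j'|\leq C\sqrt\epsilon\,|\nu_j|$ within distance $s$ of $\theta^*_j$. If $c_1$ is small in terms of $n$, we get $G_j\geq(1-\frac\eta8)h_{D_j}(\nu_j)$ on this arc.

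Consider a point of $K$ with $|\theta_j-\theta_j^*|\leq s$ for all $j$. By \eqref{e:separate}, there is an index $j$ with $r_j\leq(1-\frac\eta4)\rho_j(\theta_j)$. Then $\xi_j\leq-\eta/3$, and for $\beta=\alpha$ we obtain
\begin{equation}\label{e:chip}
\sum p_j^-\geq\eta/4.
\end{equation}

We now apply Proposition~\ref{p:embed} with $\Xi=\id$, $T=2n$, and $\Lambda=\{\lambda_j\geq\frac1{2n}\mbox{ for all }j\}$. Set $\delta=\frac1{100n}$ and $R=2/\delta$. We take $\sigma_j$ as in \eqref{e:sigma}, with $\sigma_j^0$ equal to $\theta_j^*$ outside $[0,\delta]$. We choose $\gamma$ with values in $[0,\frac14]$, equal to 0 if some $\phi_j\in[0,\delta]$, and equal to $\frac14$ if no $\phi_j\in[-\delta,2\delta]$. The assumption on $\gamma$ holds by \eqref{e:chip}, and $s\geq C_*\eta$ because $\epsilon$ is small.

Each $\phi_j+t\lambda_j$ makes at least one turn, so the time average of $\gamma$ is at least $\frac14(1-6n\delta)\geq\frac18$. Together with \eqref{e:weak}, this gives
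\[
\tk(K)\leq m+C(\Phi+\Delta)-\frac{c_1\eta^2}{8C_*\sqrt\epsilon}+C_*\eta^2.
\]
The constants $C$, $C_*$, $c_1$ do not depend on $c_0$. We choose first $c_0$ and then $\epsilon$ small enough.
\end{proof}

\subsection{Local maximality}

\begin{proof}[Proof of Theorem~\ref{t:local}]
Assume first that $K$ is smooth, strictly convex, and normalized as in Lemma~\ref{l:normal}. We take a convex combination of the bounds in Lemmas~\ref{l:one} and \ref{l:two}, giving the second one a small weight. We choose this weight first, and $\delta$ afterwards. In this way the coefficient of $\Phi$ becomes negative, and the coefficient of $\Delta$ is at most half of the one in Lemma~\ref{l:volume}. Hence
\[
|K|^{1/n}-\tk(K)\geq c(\Phi+\Delta)-C\eta^2
\]
for all $k\geq k_0$, where $k_0$ depends only on $n$. If $\Phi+\Delta\geq c_0\eta^2/\sqrt\epsilon$ and $\epsilon$ is small, this implies
\begin{equation}\label{e:gap}
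|K|^{1/n}-\tk(K)\geq c(\Delta+\eta^2).
\end{equation}
In the opposite case, \eqref{e:gap} follows from Lemmas~\ref{l:volume} and \ref{l:three}.

Since $|a_i-a_j|\leq\Delta$, rescaling the factors of $Q$ yields a balanced product $K'$ with $d_H(K,K')\leq C(\eta+\Delta)$. By \eqref{e:tk} and \eqref{e:gap}, the theorem holds for $K$. Undoing the normalization only changes the constants.

A general $K$ is a decreasing limit of smooth strictly convex bodies. The associated balanced products are images of products close to $P$ under linear symplectic maps close to the identity. Hence a subsequence converges to a balanced product. The inequality passes to the limit by the monotonicity of $c_k$.
\end{proof}

\section{Maximizers among convex toric domains}\label{s:toric}

Let $X_\Omega$ be a convex toric domain, so that $|X_\Omega|=|\Omega|$, and let $h$ be the support function of $\Omega$. Gutt and Hutchings \cite[Theorem~1.6]{GH} proved that $\cGH k(X_\Omega)$ is equal to
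\[
c_k(\Omega):=\min\big\{h(v)\ \big|\ v\in\Z^n_{\geq0},\ \textstyle\sum v_j=k\big\}.
\]
Since $X_\Omega\subset\{v\cdot x\leq h(v)\}$, every symplectic $k$-capacity of $X_\Omega$ is at most $c_k(\Omega)$. The formula shows that the sequence $c_k(\Omega)$ is non-decreasing and subadditive.

\begin{Lemma}\label{l:sequence}
Let $(c_j)$ be a positive, non-decreasing, subadditive sequence with $c_k=k$. Then $c_1\cdots c_l\geq l!$ for all $l\leq k$, with equality only if $c_j=j$ for all $j\leq l$.
\end{Lemma}

\begin{proof}
Set $S_l=(c_1+\dots+c_l)/(1+\dots+l)$. Summing $c_j+c_{l+1-j}\geq c_{l+1}$ over $j\leq l$ gives $S_l\geq c_{l+1}/(l+1)$. Since $S_{l+1}$ is a weighted mean of these two numbers, we have $S_l\geq S_{l+1}\geq c_{l+1}/(l+1)$. Hence $S_l\geq1$ for $l\leq k$, that is, the first $k$ partial sums of $j-c_j$ are non-positive. As $1/c_j$ is non-increasing, summation by parts gives
\[
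\sum_{j\leq l}\log\frac j{c_j}\leq\sum_{j\leq l}\frac{j-c_j}{c_j}\leq0.
\]
The first inequality is strict unless $c_j=j$ for all $j\leq l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:toric}]
We use the pyramid argument from Meyer's proof \cite{Mey} of the Mahler inequality for unconditional bodies. Let $\Omega_j=\Omega\cap\{x_j=0\}$. For $x\in\Omega$, the pyramids with apex $x$ and bases $\Omega_j$ have disjoint interiors, so
\begin{equation}\label{e:meyer}
\sum_jx_j|\Omega_j|\leq n|\Omega|.
\end{equation}
Hence $n|\Omega|\geq h(\one)\min_j|\Omega_j|\geq c_n(\Omega)\min_j|\Omega_j|$. The support function of $\Omega_j$ on the positive orthant is a restriction of $h$, so $c_l(\Omega_j)\geq c_l(\Omega)$ for all $l$. Inequality \eqref{e:product} follows by induction on $n$, the case $n=1$ being trivial.

Normalize $c_k(\Omega)=k$. By \eqref{e:product} and Lemma~\ref{l:sequence}, we have $\vol(X_\Omega)\geq n!$ if $k\geq n$, and $\vol(X_\Omega)\geq k!\,k^{n-k}$ if $k\leq n$. These are the claimed upper bounds. The first is attained by $P$. The set $\Omega$ in (i) has $c_k(\Omega)=k$. It is an iterated cone over $[0,1]^k$, of volume $k!\,k^{n-k}/n!$, so it attains the second bound.

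Let $k>n$. We prove by induction on $n$ that $c_k(\Omega)\geq k$ and $|\Omega|=1$ force $\Omega=[0,1]^n$. This is clear for $n=1$. In general, the above gives $c_k(\Omega)=k$, $c_1(\Omega)=1$, and $|\Omega_j|\geq1$ for all $j$. Subadditivity then gives $c_{n+1}(\Omega)\geq n+1$. Let $e_1,\dots,e_n$ be the standard basis, ordered so that $h(e_1)=1$. Since $h(\one+e_1)\geq n+1$, there is $x\in\Omega$ with $x_1+\sum x_j\geq n+1$. As $x_1\leq1$, inequality \eqref{e:meyer} forces $x_1=1$ and $|\Omega_1|=1$. By induction $\Omega_1=[0,1]^{n-1}$. Therefore $\Omega\subset[0,1]^n$, and the two sets coincide because they have the same volume.

Finally, if $k<n$, every $v$ in the formula for $c_k$ has a zero entry. Cutting a small corner off $[0,1]^n$ at $\one$ then decreases the volume without changing $c_k$.
\end{proof}

\section{Maximizers among invariant convex bodies}\label{s:global}

We need two known facts.
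\begin{itemize}
\item \textbf{(Union of cylinders)} A star-shaped domain that embeds symplectically into $\{\min_jx_j\leq d\}$ satisfies $\cGH k\leq(k+n-1)d$; see \cite[Theorem~1.14 and Lemma~1.19]{GH}.
\item \textbf{(Comparison)} On convex bodies, $\cEH k\leq\cGH k$. Indeed, $\cEH k$ is at most the $k$-th spectral invariant of the Clarke action functional \cite[Proposition~3.1]{BBLM}, and the latter equals $\cGH k$ by Matijevi\'c \cite{Mat}.
\end{itemize}

The unit ball of a complex norm on $\C^2$ has the form $X=\{\pi|z|^2\leq f([z])\}$, where $f$ is a positive function on $\mathbb{CP}^1$. Every such ball can be approximated by one for which $f$ is a smooth Morse function. Let $\mathcal S$ be the class consisting of the $\T^n$-invariant convex bodies and, if $n=2$, of these Morse unit balls. For the latter, the proof of the next lemma adapts Talenti's symmetrization argument \cite{Tal}.

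\begin{Lemma}\label{l:d}
To each $X\in\mathcal S$ one can assign a number $d(X)>0$, scaling like a capacity, with the following properties.
\begin{itemize}
\item[$(i)$] $\cGH k(X)\leq(k+n-1)\,d(X)$ for all $k$.
\item[$(ii)$] $|X|\geq d(X)^n$.
\item[$(iii)$] If $d(X_i)=1$ and $|X_i|\to1$, then a subsequence of $X_i$ converges to a unitary image of $P$.
\end{itemize}
\end{Lemma}

\begin{proof}
If $X$ is $\T^n$-invariant, let $d$ be the largest number such that $\sqrt d\,P\subset X$. Together with any point, $X$ contains the convex hull of its orbit, so $X\subset\{\min x_j\leq d\}$. The three claims follow from these two inclusions and convexity.

Now let $X$ be a Morse unit ball. We give $\mathbb{CP}^1$ the round metric of area 1, so that $|X|=\frac12\int f^2$. The logarithm of a norm is plurisubharmonic, which means that the Laplacian of $\log f$ is at most $4\pi$.

Let $V_t$ be an increasing family of open sets, each a union of components of $\{f<t\}$. Let $y(t)$ be the area of $V_t$ and $L(t)$ its perimeter. At a regular value $t$ with $0<y<1$, we have $\int_{\partial V_t}|\nabla f|\leq4\pi ty$ and $y'\geq\int_{\partial V_t}|\nabla f|^{-1}$. By the Cauchy-Schwarz inequality, $L^2\leq4\pi tyy'$. Therefore
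\begin{equation}\label{e:talenti}
\frac d{dt}\log\big(t(1-y)\big)\leq\frac{1-I}t,\qquad I:=\frac{L^2}{4\pi y(1-y)}\geq1,
\end{equation}
where $I\geq1$ is the isoperimetric inequality. As $y$ can only jump upwards, $t(1-y)$ is non-increasing wherever $y>0$. We define $2d$ as the largest $t$ such that all components of $\{f<t\}$ have area at most $\frac12$.

(i) Fix $t_0>2d$ and a component of $\{f<t_0\}$ of area greater than $\frac12$. For $t\geq t_0$, let $V_t$ be the component of $\{f<t\}$ that contains it. Then $y(t)>1-t_0/(2t)$. Set $t_i=(1+\delta)^it_0$ for $i=0,\dots,N$, where $t_N>\max f$. Since the $V_{t_i}$ are connected, they contain nested smooth disks of areas $y_i=1-t_0/(2t_i)$.

An area-preserving diffeomorphism maps these disks to the caps $\{x_1\leq y_i(x_1+x_2)\}$. It is Hamiltonian, so it lifts to a symplectomorphism of $\C^2\setminus\{0\}$ that preserves $|z|$. We cut off the Hamiltonian of the lift near the origin. On the image of $X$ we have $x_1\leq t_0/2$ over the first cap, and $x_2\leq(1+\delta)t_0/2$ over its complement. Letting $\delta\to0$ and $t_0\to2d$ proves (i).

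(ii) Let $U$ be a component of $\{f<2d\}$, of area $u\leq\frac12$, and take $V_t=U\cap\{f<t\}$ for $t\leq2d$. By \eqref{e:talenti}, the increasing rearrangement $f^*$ of $f|_U$ satisfies
\begin{equation}\label{e:rearrangement}
f^*(y)\geq\frac{2d(1-u)}{1-y},\qquad\forall y\in(0,u).
\end{equation}
Hence $f\geq d$ and $\int_Uf^2\geq4d^2u(1-u)$. Outside these components, $f\geq2d$. Summing over the components, we get
\[
|X|\geq2d^2\Big(1-\sum u^2\Big)\geq2d^2(1-\max u)\geq d^2.
\]

(iii) The $X_i$ contain a fixed ball and have bounded volume. So we may assume that they converge to a body $X$ with $|X|=1$, and that $f_i\to f$ uniformly. By the proof of (ii), there are components $U_i$ of $\{f_i<2\}$ whose areas tend to $\frac12$, and for which \eqref{e:rearrangement} is asymptotically an equality. Thus the area of $U_i\cap\{f_i<t\}$ tends to $1-1/t$ for $t\in(1,2)$.

By \eqref{e:talenti}, the integral of $I-1$ tends to 0 on compact subintervals of $(1,2)$. Hence the $U_i$ contain sets whose areas tend to $\frac12$ and whose ratios $I$ tend to 1. We use the compactness of sets of bounded perimeter and the equality case of the isoperimetric inequality. Along a subsequence, these sets converge in measure to a hemisphere, and so do the $U_i$. Each point of the great circle bounding this hemisphere is then a limit of points of $\partial U_i$, so $f=2$ on it. After a unitary map, $X$ contains the torus $\{x_1=x_2=1\}$, and therefore $P$. Since $|X|=1$, we conclude that $X=P$.
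\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:global}]
By approximation and scaling, we may assume that $X\in\mathcal S$ and $d(X)=1$. By Lemma~\ref{l:d}, there is $\delta>0$, depending only on $n$, such that one of two cases occurs. In the first case, a unitary image of $X$ lies between $(1-\epsilon_0/2)P$ and $(1+\epsilon_0/2)P$. Then Theorem~\ref{t:local} applies to the image of $K$, provided $\epsilon_1$ is small. In the second case, $|X|^{1/n}\geq1+\delta$. Then, for small $\epsilon_1$ and large $k$,
\[
\cEH k(K)\leq\cGH k(K)\leq(1+\epsilon_1)^2(k+n-1)<(1+\delta)k\leq k\,|K|^{1/n}.\qedhere
\]
\end{proof}

\end{document}
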